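\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\D{\mathbb D}
\def\cE{\mathcal E}\def\cR{\mathcal R}\def\cI{\mathcal I}\def\cH{\mathcal H}
\def\d{\delta}\def\eps{\varepsilon}
\DeclareMathOperator{\av}{av}\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\sgn}{sgn}

\title{The nonparametric MLE of the incubation time distribution\\ without a lower bound on the exposure time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonparametric maximum likelihood estimator (MLE) of an incubation time distribution is known to converge at rate $n^{1/3}$ to Chernoff's distribution if the exposure time stays away from zero. We determine its behavior without this separation, when the exposure density is positive at zero. The rate becomes $(n/\log n)^{1/2}$ and the limit is normal, with variance $f_0(t_0)/\{2\pi^2f_E(0)\}$, where $f_0$ and $f_E$ are the densities of the incubation and exposure times. Rate and constant are both optimal: the MLE is locally asymptotically minimax. The density $f_0$ only has to be continuous and positive in the interior of its support.
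\end{abstract}

\section{Introduction}
A person is exposed to a disease during a period $[0,E]$ and is infected at a time $U$ which, given $E$, is uniform on this period. Symptoms appear at time $S=U+V$, where the incubation time $V$ is independent of $(E,U)$ and has distribution function $F_0$ on $[0,M_1]$. The data are independent copies $(E_i,S_i)$, $i=1,\dots,n$, of $(E,S)$. A nonparametric MLE $\hat F_n$ is a maximizer of
\begin{equation}\label{loglik}
\sum_{i=1}^n\log\{F(S_i)-F(S_i-E_i)\}
\end{equation}
over all distribution functions $F$ on $(0,\infty)$. It was applied to COVID-19 data in \cite{G21}.

The limit theory is due to Groeneboom \cite[Theorem 4.1]{G24}. He assumes that $F_0$ has a continuous positive density $f_0$ on $(0,M_1)$, and that $E$ lives on an interval $[\eps,M_2]$, $M_2>M_1/2$, on which it has a positive density $f_E$ with bounded derivative. For $\eps>0$ and $t_0\in(0,M_1)$ he shows that $n^{1/3}\{\hat F_n(t_0)-F_0(t_0)\}/\{4f_0(t_0)/c_E\}^{1/3}$ tends to Chernoff's distribution, where
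\[
c_E=\int\Bigl[\frac1{F_0(t_0)-F_0(t_0-e)}+\frac1{F_0(t_0+e)-F_0(t_0)}\Bigr]\frac{f_E(e)}e\,de .
\]
The proof builds on the theory for strictly separated interval censoring in \cite{G96} and uses $\eps>0$ throughout. Separation is also assumed in the later account \cite{GJ25}. For $\eps=0$ one has $c_E=\infty$, and neither the rate nor the limit seems to have been known.

We settle the case $\eps=0$ under the following conditions.
\begin{itemize}
\item[(F)] $F_0$ is concentrated on $[0,M_1]$ and has a density $f_0$ that is continuous and strictly positive on $(0,M_1)$.
\item[(E)] $E$ has a density $f_E$ of bounded variation on $[0,\infty)$, which is Lipschitz between finitely many jump points $e_j>0$ and satisfies $f_E(0)>0$.
\end{itemize}
These are implied by the hypotheses of \cite{G24} with $\eps=0$, and they cover uniform and exponential exposure times. The density $f_0$ may vanish or blow up in any way at $0$ and $M_1$. The result is
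\[
\sqrt{\frac n{\log n}}\,\bigl\{\hat F_n(t_0)-F_0(t_0)\bigr\}\stackrel d\longrightarrow N\Bigl(0,\frac{f_0(t_0)}{2\pi^2f_E(0)}\Bigr),
\]
and no estimator can do better, even if $f_E$ is known.

This differs from non-separated interval censoring, case 2, where \cite{GW92} proposed a Chernoff limit at rate $(n\log n)^{1/3}$. In that model the fraction of observed intervals shorter than $e$ is of order $e^2$. Here it is of order $e$. The linearized likelihood equation then has a logarithmic Green function, and each dyadic scale between $n^{-1/2}$ and $1$ contributes equally to the variance. The rate $(n/\log n)^{1/2}$ also occurs for linear estimators in a borderline deconvolution problem \cite{DGJ11}, and a similar logarithmic variance governs single eigenvalues of random matrices \cite{Gu05}.

Section \ref{sec:char} derives an inequality and an identity from the optimality of $\hat F_n$. The inequality is a weighted form of the basic inequality for convex models \cite{vdG00}. The identity is a self-consistency equation, which we use much as loop equations are used in \cite{Jo98}. Section \ref{sec:cons} gives a global rate and Section \ref{sec:limit} the limit theorem. Section \ref{sec:ci} treats confidence intervals and optimality. The longer proofs are in the Appendix. They use adjoint integral equations, as in the smooth functional theory of \cite{GG99,G96,G24}, and an induction from large to small scales, an idea taken from stochastic homogenization \cite{AS16}.

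\section{Characterization of the MLE}\label{sec:char}
Conditions (F) and (E) are assumed from now on. The letters $C$ and $c$ denote positive constants that do not depend on $n$, and $n$ is large. We put
\[
\d=n^{-1/2},\qquad u=\hat F_n-F_0,\qquad k(e)=f_E(e)/e .
\]
Moving the mass of $\hat F_n$ beyond $M_1$ to $M_1$ does not lower (\ref{loglik}) and does not change $\hat F_n$ on $[0,M_1)$. So we may assume that $u$ vanishes outside $(0,M_1)$.

We identify $(e,s)$ with the interval $I=(l,s]$, $l=s-e$, and write $v(I)=v(s)-v(l)$ for a function $v$. Let $\nu$ be the measure $k(e)\,de\,ds$ on the intervals that meet $(0,M_1)$. With $Q_0$ the law of an observation,
\begin{equation}\label{nu}
dQ_0=F_0(I)\,d\nu,\qquad \nu\{I:x\in I\}=1,\quad x\in[0,M_1].
\end{equation}
By Fubini's theorem, $\int v(I)\,d\nu$ is therefore the total mass of $dv$ whenever $dv$ is a finite signed measure on $[0,M_1]$.

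Let $\Q_n$ be the empirical measure and $\D=\Q_n-Q_0$. For bounded $a$, define the score operator $A$ and the remainder $\cR$ by
\[
Aa(I)=\frac{\int_Ia\,dF_0}{F_0(I)},\qquad \cR(a)=\int Aa(I)\,u(I)\,d\nu-\D(Aa).
\]
Note that $\cR$ is linear and that $\cR(1)=0$. Put $w_F(I)=2\{F_0(I)-F(I)\}/\{F_0(I)+F(I)\}$ and, for bounded $b\ge0$,
\[
H(b)=\int\frac{Ab(I)\,u(I)^2}{F_0(I)+\hat F_n(I)}\,d\nu,\qquad
N(b)=\sup_F\Bigl\{|\D(Ab\,w_F)|-\tfrac18Q_0(Ab\,w_F^2)\Bigr\}.
\]
The supremum runs over all distribution functions, and outer expectations are used where needed. The functional $N$ is nonnegative, subadditive and positively homogeneous.

\begin{lemma}\label{lem:ineq}
For bounded $b\ge0$ we have $\cR(b)\ge\frac12H(b)-N(b)$. Consequently, if $\chi$ is bounded and $|a|\le\chi$,
\begin{equation}\label{dom}
|\cR(a)|\le\cR(\chi)+N(\chi+a)+N(\chi-a).
\end{equation}
\end{lemma}
\begin{proof}
Let $z=\hat F_n(I)/F_0(I)$ and $w=w_{\hat F_n}$. The derivative of (\ref{loglik}) from $\hat F_n$ towards the probability measure proportional to $b\,dF_0$ is nonpositive. This means that $\Q_n(Ab/z)\le\int b\,dF_0=Q_0(Ab)$. Since $w\le1/z-1$, we get $\Q_n(Ab\,w)\le-\D(Ab)$. Since $w=1-z+(1-z)^2/(1+z)$, we also have $Q_0(Ab\,w)=H(b)-\int Ab(I)u(I)\,d\nu$. Hence $\cR(b)\ge H(b)+\D(Ab\,w)$, and the first claim follows from $H(b)\ge\frac14Q_0(Ab\,w^2)$. Apply it to $b=\chi\pm a$ to obtain (\ref{dom}).
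\end{proof}

\begin{lemma}\label{lem:id}
Let $\phi\in C^1(\R)$ and $a=\phi'\circ F_0$, and let $\mu$ be a real number, possibly depending on the data. Put
\[
\hat\theta(I)=\int_0^1\phi'\bigl(\hat F_n(l)-\mu+y\hat F_n(I)\bigr)\,dy,\qquad q=\hat\theta-Aa .
\]
Then $\cR(a)=\D q-\int q(I)u(I)\,d\nu$.
\end{lemma}
\begin{proof}
Let $\hat\phi=\phi(\hat F_n-\mu)$ and $m=\phi(1-\mu)-\phi(-\mu)$, so that $\hat\phi(I)=\hat\theta(I)\hat F_n(I)$. For small $\tau$ of either sign, $\hat F_n+\tau\{\hat\phi-\phi(-\mu)-m\hat F_n\}$ is a distribution function. The derivative of (\ref{loglik}) at $\tau=0$ vanishes, which gives $\Q_n\hat\theta=m$. By (\ref{nu}), also $m=\int\hat\phi(I)\,d\nu=Q_0\hat\theta+\int\hat\theta(I)u(I)\,d\nu$. Thus $\D\hat\theta=\int\hat\theta(I)u(I)\,d\nu$, which is the assertion.
\end{proof}

\section{Consistency and a global rate}\label{sec:cons}
The next lemma is proved in Section \ref{app:emp}.

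\begin{lemma}\label{lem:N}
If $0\le b\le1$, then $\E N(b)\le C\d$. If $0\le b\le1_B$, where $B$ is an interval of length $|B|\ge\d$ in a fixed compact subset of $(0,M_1)$, then $\E N(b)\le C|B|\d$.
\end{lemma}

We write $\|\cdot\|_2$ for the norm of $L_2(\R)$. If $v$ vanishes outside $[0,M_1]$, then
\begin{equation}\label{chain}
\|v\|_2^2\le C\int v(I)^2\,d\nu .
\end{equation}
Indeed, $k\ge c$ on some interval $[\eta,2\eta]$. For $e$ in this interval, $v(x)$ is the sum of a bounded number of increments $v(x-je)-v(x-je-e)$.

\begin{theorem}\label{th:global}
We have $\E\|\hat F_n-F_0\|_2^2\le C\d$. Moreover, $\E|\cR(a)|\le C\d\sup|a|$ for every bounded nonrandom $a$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:ineq} with $b=1$ gives $\int u(I)^2d\nu\le2H(1)\le4N(1)$. Now use (\ref{chain}) and Lemma \ref{lem:N}. The second claim follows from (\ref{dom}) with $\chi=\sup|a|$.
\end{proof}

\section{Asymptotic distribution of the MLE}\label{sec:limit}
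\begin{theorem}\label{th:main}
Assume (F) and (E), and let $\hat F_n$ be any MLE. Let $t_0\in(0,M_1)$ and $t_n=t_0+o(1/\log n)$. Then
\begin{equation}\label{main}
\sqrt{\frac n{\log n}}\,\bigl\{\hat F_n(t_n)-F_0(t_n)\bigr\}\stackrel d\longrightarrow N(0,\sigma^2),\qquad\sigma^2=\frac{f_0(t_0)}{2\pi^2f_E(0)} .
\end{equation}
Let $t_{n1},\dots,t_{nd}$ be sequences of this kind, with equal or different limits, and suppose that $\log(1/|t_{ni}-t_{nj}|)/\log n\to\beta_{ij}\in[0,\infty]$. Then the corresponding variables converge jointly to a normal vector with correlations $\min(2\beta_{ij},1)$.
\end{theorem}

In particular, the errors at different fixed points are asymptotically independent.

The proof is given in Section \ref{app:main}, and we outline it here. By monotonicity, $u(t_n)$ may be replaced by kernel averages $\int u\psi$ with a bandwidth slightly larger than $\d$. An integral equation provides a function $a$ with $\int u\psi=\D(Aa)+\cR(a)$. The first term is asymptotically normal.

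The function $a$ is of order $1/|x-t_n|$. Inequality (\ref{dom}) can then at best bound $\cR(a)$ by $O_p(\d)$ per dyadic scale, so by $O_p(\d\log n)$ in total, which is too large. Lemma \ref{lem:id} improves the bound at scale $r$ by a power of $\d/r$, provided that $u$ is nearly constant at that scale and above. This near constancy is proved by induction over decreasing $r$. Close to $0$ and $M_1$ we only need that $a$ is not too large, and this follows from a maximum principle.

\section{Confidence intervals and optimality}\label{sec:ci}
The variance in (\ref{main}) is explicit, so no bootstrap is needed for intervals based on the MLE itself.

\begin{corollary}
Let $b=n^{-1/4}$, $\hat f=\{\hat F_n(t_0+b)-\hat F_n(t_0-b)\}/(2b)$ and $\hat f_E=\#\{i:E_i\le b\}/(nb)$. If $z_\alpha$ is the upper $\alpha/2$ quantile of $N(0,1)$, then
\[
\hat F_n(t_0)\pm z_\alpha\Bigl(\frac{\hat f\log n}{2\pi^2n\hat f_E}\Bigr)^{1/2}
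\]
covers $F_0(t_0)$ with probability tending to $1-\alpha$.
\end{corollary}
\begin{proof}
Theorem \ref{th:main} at $t_0\pm b$ gives $\hat f\to f_0(t_0)$ in probability. Chebyshev's inequality gives $\hat f_E\to f_E(0)$ in probability. Now apply (\ref{main}).
\end{proof}

Let $L\ge0$ be a bounded, continuous, even function that is nondecreasing on $[0,\infty)$. For an estimator $T_n$, let
\[
\mathrm{Risk}_{n,\eps}(T_n)=\sup_F\E_FL\Bigl(\sqrt{n/\log n}\,\{T_n-F(t_0)\}\Bigr),
\]
where $F$ runs through the distributions satisfying (F) whose densities are uniformly within $\eps$ of $f_0$.

\begin{theorem}\label{th:eff}
Under (F) and (E), with $Z$ standard normal,
\[
\lim_{\eps\downarrow0}\liminf_{n\to\infty}\inf_{T_n}\mathrm{Risk}_{n,\eps}(T_n)=\lim_{\eps\downarrow0}\limsup_{n\to\infty}\mathrm{Risk}_{n,\eps}\bigl(\hat F_n(t_0)\bigr)=\E L(\sigma Z).
\]
The infimum is over all estimators, including those that use $f_E$.
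\end{theorem}

The proof is in Section \ref{app:eff}.

\section{Conclusion}
Together with \cite{G24}, Theorem \ref{th:main} gives the pointwise limit of the MLE for every value $\eps\ge0$ of the lower endpoint of the exposure distribution. At $\eps=0$ the MLE comes within a factor $\sqrt{\log n}$ of the parametric rate and is efficient, without any smoothing.

The remainder in the normal approximation is only shown to be of smaller order than the main term, and the approximation may be slow to set in. Exposure densities that vanish or are unbounded at zero are not treated here.

\section{Appendix}
For use in Theorem \ref{th:eff}, we allow $f_0$ to depend on $n$, provided it satisfies (F) and converges locally uniformly on $(0,M_1)$ to a density satisfying (F). The limit density then defines $\sigma^2$. This costs nothing, because all constants and error terms depend on $f_0$ only through its upper and lower bounds and its modulus of continuity on compact subsets of $(0,M_1)$.

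We write $B(x,r)=[x-r,x+r]$, and $\av_Bv$ for the Lebesgue average of $v$ over $B$.

\subsection{Empirical process bounds}\label{app:emp}
Let $\cI$ be a set of intervals. We call a class of functions \emph{admissible on} $\cI$ if its members have the form
\[
q(I)=1_{\cI}(I)\,\Phi\bigl(I,\xi_1(l),\xi_2(l),\xi_3(s),\xi_4(s)\bigr).
\]
Here the $\xi_j$ are monotone functions with values in $[0,1]$, and $\Phi$ is a fixed function, bounded by $1$ and $1$-Lipschitz in each of its last four arguments.

\begin{lemma}\label{lem:emp}
If $Q_0(\cI)\le p$ and $0<\eps\le1$, then for every admissible class
\[
\E\sup_q\bigl(|\D q|-\eps Q_0q^2\bigr)_+\le C\min\bigl(p,\ \eps^{-1/3}p^{1/3}\d^{4/3}\bigr),
\]
with a universal constant $C$.
\end{lemma}
\begin{proof}
The bound $2p$ is trivial, so assume $\Delta:=\eps^{-1/3}p^{1/3}\d^{4/3}<p$. Then $np\ge1$ and $\Delta\ge1/n$.

Monotone functions with values in $[0,1]$ have bracketing entropy at most $C/\tau$ at radius $\tau$ in $L_2(P)$, for every probability measure $P$ \cite[Theorem 2.7.5]{VW96}. So our class has bracketing entropy at most $C\sqrt p/\tau$ in $L_2(Q_0)$.

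Let $X(\varsigma)=\sup\{|\D q|:Q_0q^2\le\varsigma^2\}$. By \cite[Lemma 3.4.2]{VW96}, $\E X(\varsigma)\le C\{n^{-1/2}J+J^2/(n\varsigma^2)\}$, where $J$ is the bracketing integral up to $\varsigma$. Here $J\le Cp^{1/4}\varsigma^{1/2}$ for $\varsigma\le\sqrt p$, and $X(\varsigma)=X(\sqrt p)$ for larger $\varsigma$. For $X_j=X(2^j\sqrt{\Delta/\eps})$, $j\ge0$, this gives $\E X_j\le C2^{j/2}\Delta$.

The Hoffmann-J{\o}rgensen inequality \cite[Proposition A.1.6]{VW96} gives $(\E X_j^2)^{1/2}\le C(\E X_j+1/n)$, so that $\E X_j^2\le C2^j\Delta^2$. Finally, the supremum in the lemma is at most
\[
X_0+\sum_{j\ge1}(X_j-4^{j-1}\Delta)_+\le X_0+\sum_{j\ge1}X_j^2/(4^j\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:N}]
For $\rho=2^{-j}M_1$, $j\ge1$, group the intervals with $\rho<e\le2\rho$ into cells, according to the first point $x\in\rho\mathbb Z$ they contain. The intervals with $e>M_1$ form two more cells, with $x\in\{0,M_1\}$ and $\rho=M_1$. A cell has $\nu$-measure at most $C\rho$, and on it $F_0(I)\le m_x$, the $F_0$-mass of $B(x,2\rho)$. Split the cell into the boxes $\{m<F_0(I)\le2m\}$, $m=2^{-i}m_x$, $i\ge1$. Such a box has $Q_0$-measure at most $C\rho m$.

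On a box, $w_F=4/\{1+(y_1+y_2)m/F_0(I)\}-2$, where $y_1=F((l,x])/m$ and $y_2=F((x,s])/m$. This is $16$-Lipschitz in each of $y_1/(1+y_1)$ and $y_2/(1+y_2)$, which are monotone functions of $l$ and $s$, respectively. So if $Ab\le\beta$ on the cell, the functions $q=Ab\,w_F/(16\beta)$ are admissible on the box. The box contributes at most $16\beta\sup_q(|\D q|-Q_0q^2)_+$ to $N(b)$. By Lemma \ref{lem:emp} and summation over $m$, the cell contributes at most
\[
C\beta\min\bigl\{\rho m_x,\ (\rho m_x)^{1/3}\d^{4/3}\bigr\}
\]
to $\E N(b)$.

Put $r=|B|$, with $B=[0,M_1]$ for the first claim. If $\rho\le r$, at most $Cr/\rho$ cells contribute, and their $m_x$ sum to at most $Cr$. If $\rho>r$, a bounded number of cells contribute, with $m_x\le C\rho$ and $\beta\le Cr/\rho$. In both cases the cells of size $\rho$ give at most $Cr\min(\rho,\rho^{-1/3}\d^{4/3})$, by H\"older's inequality. The sum over $\rho$ is at most $Cr\d$.
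\end{proof}

\subsection{The integral equation and its solution}
For functions vanishing outside $[0,M_1]$, put
\[
\langle v,w\rangle_\cE=\int\frac{v(I)w(I)}{F_0(I)}\,d\nu,\qquad\|v\|_\cE^2=\langle v,v\rangle_\cE .
\]
For short intervals $I$ in a fixed compact subset of $(0,M_1)$, the weight $k(e)/F_0(I)$ lies between $c/e^2$ and $C/e^2$. Together with (\ref{chain}) this gives
\begin{equation}\label{poin}
\av_B|v-\av_Bv|^2\le C\|v\|_\cE^2,\qquad\|v\|_2\le C\|v\|_\cE,
\end{equation}
for all sufficiently short intervals $B$ in such a set.

Let $\psi\in C^1(\R)$ vanish outside $B(t_0,R)$, where $B(t_0,4R)\subset(0,M_1)$. Define $\kappa$ by $\kappa'=-\psi$ and $\int\kappa\,dF_0=0$. The adjoint equation is
\begin{equation}\label{eq}
Ta(x):=\int_{I\ni x}Aa(I)\,d\nu=\kappa(x),\qquad x\in[0,M_1].
\end{equation}
For a solution $a$ we put $g(x)=\int_0^xa\,dF_0$, so that $Aa(I)=g(I)/F_0(I)$. Since $\int a\,dF_0=\int Ta\,dF_0=0$, the function $g$ vanishes outside $(0,M_1)$. For right-continuous $v$ of bounded variation vanishing outside $(0,M_1)$, Fubini's theorem gives $\langle g,v\rangle_\cE=\int\kappa\,dv=\int v\psi$. In particular,
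\begin{equation}\label{rep}
\int u\psi=\D(Aa)+\cR(a),\qquad\E\{\D(Aa)\}^2\le\d^2\|g\|_\cE^2,\qquad\|g\|_\cE^2=\int g\psi .
\end{equation}
Let $[a]_B$ be the H\"older seminorm of exponent $1/2$ on $B$, and put
\[
\|a\|_{x,r}=\sup_{B(x,r)}|a|+r^{1/2}[a]_{B(x,r)},\qquad\Theta_r=r^{-1}\min\bigl(\|g\|_\cE,\ r^{-1/2}\|g\|_2\bigr).
\]

\begin{proposition}\label{prop}
Equation (\ref{eq}) has a bounded solution $a$ with the following properties. The constants do not depend on $\psi$ or $R$.
\begin{itemize}
\item[(i)] For each compact $J\subset(0,M_1)$ there are $r_0$ and $C$ such that
\[
\|a\|_{x,r}\le C(\Theta_r+\|\psi\|_{x,8r}),\qquad x\in J,\ r\le r_0 .
\]
\item[(ii)] If $\rho\ge2R$ and $B(t_0,2\rho)\subset(0,M_1)$, then outside $B(t_0,\rho)$
\[
|g|\le C_\rho\|g\|_2,\qquad|a|\le C_\rho(\|g\|_2+R\|g\|_\infty).
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: regularization.} For $a\in C[0,M_1]$ we have
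\[
|Ta(x)-Ta(x')|\le2\|a\|_\infty\E\min(1,|x-x'|/E)\le C\|a\|_\infty|x-x'|^{1/2}.
\]
So $T$ is compact on $C[0,M_1]$. Also $\int a\,Ta\,dF_0=Q_0(Aa)^2\ge0$. By the Fredholm alternative, for each $\lambda>0$ the equation $\lambda a+Ta=\kappa$ has a unique continuous solution. It is H\"older continuous and satisfies $\int a\,dF_0=0$.

Let $I^+=(x,x+e]$, $I^-=(x-e,x]$ and $a^\pm=Aa(I^\pm)$, with $a^-=a(0)$ at $x=0$ and $a^+=a(M_1)$ at $x=M_1$. Differentiating $Ta$, first with $e$ restricted to $(\tau,\infty)$ and then letting $\tau\downarrow0$, shows that $a\in C^1[0,M_1]$ and
\begin{equation}\label{diff}
\lambda a'+D=-\psi,\qquad D(x)=\int_0^\infty k(e)(a^+-a^-)\,de .
\end{equation}
In Steps 2--4 we prove (i) and (ii) for this solution, uniformly in $\lambda$.

\smallskip\noindent\emph{Step 2: the interior estimate.} Fix $x_0$ in a compact subset of $(0,M_1)$ and a small $r$. Write $B=B(x_0,4r)$, $\alpha=\sup_B|a|$, $\bar g=\av_Bg$ and
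\[
\omega=r+\sup_{x,x'\in B}|f_0(x)/f_0(x')-1| .
\]
The Cauchy--Schwarz inequality, and (\ref{poin}) on the intervals $B(x_0,2^jr)$, give
\begin{equation}\label{tail}
|\bar g|+\|g\|_2+\int_\R\frac{|g(s)-\bar g|}{(r+|s-x_0|)^2}\,ds\le C\Theta_r .
\end{equation}
Let $\vartheta(e)=\min\{1,(2-2e/r)_+\}$, and let $\bar a^\pm$ be the Lebesgue averages of $a$ over $I^\pm$. On $B(x_0,2r)$ we split $D=f_E(0)\cH_ra+D_1+D_2$, where
\begin{gather*}
\cH_ra(x)=\int\vartheta(e)(\bar a^+-\bar a^-)\frac{de}e=\mathrm{p.v.}\!\int\pi_r(y)a(x+y)\,dy,\qquad\pi_r(y)=\sgn(y)\int_{|y|}^\infty\frac{\vartheta(e)}{e^2}\,de,\\
D_1(x)=\int\vartheta(e)\Delta(x,e)\frac{de}e,\qquad\Delta=f_E(e)(a^+-a^-)-f_E(0)(\bar a^+-\bar a^-),\\
D_2(x)=\int\{g(s)-g(x)\}\Pi(x,s)\,ds,\qquad\Pi(x,s)=\frac{\{1-\vartheta(|s-x|)\}\,k(|s-x|)}{|F_0(s)-F_0(x)|}.
\end{gather*}

For $D_1$ we use
\[
\partial_xa^+=\frac{f_0(x+e)\{a(x+e)-a^+\}-f_0(x)\{a(x)-a^+\}}{F_0(I^+)},\qquad\partial_x\bar a^+=\frac{a(x+e)-a(x)}e,
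\]
and their analogues for $I^-$. They show that $|\Delta|+e|\partial_x\Delta|\le C\omega[a]_B\,e^{1/2}$. Splitting the integral for $D_1(x)-D_1(x')$ at $e=|x-x'|$, we find $\|D_1\|_{x_0,2r}\le C\omega\|a\|_{x_0,4r}$.

In $D_2$, the range $s\notin[0,M_1]$ gives $g(x)$ times a Lipschitz function. For $s\in[0,M_1]$ and $x,x'\in B(x_0,2r)$,
\[
\Pi(x,s)\le\frac C{(r+|s-x_0|)^2},\qquad|\Pi(x,s)-\Pi(x',s)|\le\frac{C|x-x'|}{(r+|s-x_0|)^3}.
\]
Because of the jumps of $f_E$, the second bound may fail for $s$ in a set of measure $C|x-x'|$. There the difference is at most $C$, and we use the Cauchy--Schwarz inequality. Since $|g-\bar g|\le Cr\alpha$ on $B$, (\ref{tail}) yields $\|D_2\|_{x_0,2r}\le C(\alpha+\Theta_r)$.

Let $\zeta$ be a smooth cutoff at scale $r$, equal to $1$ on $B(x_0,r)$ and to $0$ outside $B(x_0,2r)$. Let $\cH v(x)=\mathrm{p.v.}\int v(x+y)\,dy/y$. Then
\[
\cH(\zeta a)(x)-\zeta(x)\cH_ra(x)=\int\{1/y-\pi_r(y)\}(\zeta a)(x+y)\,dy+\int\pi_r(y)\{\zeta(x+y)-\zeta(x)\}a(x+y)\,dy .
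\]
The function $1/y-\pi_r(y)$ has supremum and total variation at most $C/r$. The function $y\pi_r(y)$ is bounded, $C/r$-Lipschitz and supported in $[-r,r]$. So the right side is bounded by $C\alpha$ and is $C\alpha/r$-Lipschitz. By (\ref{diff}),
\[
\lambda(\zeta a)'+f_E(0)\cH(\zeta a)=\lambda\zeta'a+W,\qquad r^{1/2}[W]_\R\le C\bigl(\omega\|a\|_{x_0,4r}+\alpha+\Theta_r+\|\psi\|_{x_0,4r}\bigr),
\]
with $W\in L_2(\R)$.

The operator on the left has Fourier multiplier $i\sgn(y)\{\lambda|y|+\pi f_E(0)\}$. Its inverse is $-\cH/\pi$, composed with convolution by a mixture of Cauchy densities of total mass $1/\{\pi f_E(0)\}$. By Privalov's theorem, $[\cH W]_\R\le C[W]_\R$. Hence $W$ contributes at most $C[W]_\R$ to $[\zeta a]_\R$. The term $\lambda\zeta'a$ contributes a function whose derivative has $L_2$-norm at most $\|\zeta'a\|_2\le Cr^{-1/2}\alpha$, and the same bound then holds for its H\"older seminorm.

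Next we bound $\alpha$. Given $\eps>0$, near any point of $B$ there are $s,s'\in B$ with $s'-s\asymp\eps^2r$ at which $|g-\bar g|\le C_\eps\av_B|g-\bar g|$. Comparing $a$ with $Aa((s,s'])$ gives $\alpha\le\eps\|a\|_{x_0,4r}+C_\eps\Theta_r$. Since $\omega\to0$ as $r\to0$, we have shown the following: for each $\eps>0$ and all small $r$,
\begin{equation}\label{onestep}
\|a\|_{x_0,r}\le\eps\|a\|_{x_0,4r}+C_\eps(\Theta_r+\|\psi\|_{x_0,4r}).
\end{equation}

Let $Y=\sup\{\rho^2\|a\|_{x',\rho}:B(x',8\rho)\subset B(x,8r)\}$. This is finite because $a\in C^1$. Covering $B(x',4\rho)$ by intervals of radius $\rho/2$ shows that $\rho^2\|a\|_{x',4\rho}\le CY$. As $\rho^2\Theta_\rho$ is increasing in $\rho$, (\ref{onestep}) gives $Y\le C\eps Y+C_\eps r^2(\Theta_r+\|\psi\|_{x,8r})$. Choosing $\eps$ small proves (i).

\smallskip\noindent\emph{Step 3: a maximum principle for $g/F_0$.} By (i), the bounds in (ii) hold on compact subsets of $(0,M_1)$. By symmetry it remains to consider a neighborhood of $0$. Choose $\eta$ so small that:
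\begin{itemize}
\item on $(0,2\eta]$, $k$ is continuous and decreasing, with $k(e)\ge c/e$;
\item $[0,2\eta]$ is disjoint from $B(t_0,\rho)$;
\item $|e_j-t_0|\ge2\eta$ whenever $e_j\ne t_0$.
\end{itemize}
Note that $F_0(I^+)\ge c$ for $x\le\eta<e$.

Suppose that $g/F_0$, with the value $a(0)$ at $0$, attains a positive maximum $G$ over $[0,2\eta]$ at a point $x<\eta$. Then $a^-\ge G$ for all $e$, and $a^+\le G$ for $e\le\eta$. Hence $a(x)=G$ and $a'(x)\le0$. For $e>\eta$ we have $a^+\le C|g(x+e)|$, because $g(x)\ge0$. So by (\ref{diff}),
\[
0\le D(x)\le\int_\eta^\infty k(e)(a^+-G)\,de\le C\|g\|_2-cG .
\]
A maximum in $[\eta,2\eta]$ is covered by (i), and the same argument applies to $-g$. Thus, from now on,
\[
G:=\sup_{[0,2\eta]}|g|/F_0\le C\|g\|_2 .
\]
This proves the first bound in (ii).

For $s$ in a compact subset of $(0,M_1)$ with $|s-t_0|\ge2R$, part (i) with $r=c|s-t_0|$ gives $|g(s)|\le C|s-t_0|^{-1/2}\|g\|_2$. Hence $|s-t_0||g(s)|\le C(\|g\|_2+R\|g\|_\infty)$ for all $s$. For $0\le x\le\eta$ we have $x\le|x+e_j-t_0|$, and so
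\begin{equation}\label{jump}
x|g(x+e_j)|\le C(\|g\|_2+R\|g\|_\infty).
\end{equation}

\smallskip\noindent\emph{Step 4: a maximum principle for $a$.} Temporarily replace $k(e)$ by $k(e\vee\tau)$, $\tau<\eta$. As $\tau\downarrow0$ the operator $T$ converges in norm, so $a$ converges uniformly. With the bounded kernel, $a$ is twice differentiable on $(0,\eta)$. Substituting $s=x\pm e$ in (\ref{diff}) and differentiating gives
\begin{equation}\label{second}
-\lambda a''(x)=D'(x)=\sum_\pm\int\{a^\pm-a(x)\}\Bigl\{\frac{f_0(x)k(e)}{F_0(I^\pm)}\,de-dk(e)\Bigr\}.
\end{equation}
Suppose that $a$ attains its maximum $\beta$ over $[0,2\eta]$ at $x<\eta$, and that $\beta>G$. Then $x>0$, so (\ref{second}) is nonnegative. We bound its terms from above.
\begin{itemize}
\item We have $a^-\le\beta$ for all $e$. For $e\ge x$, $a^-=g(x)/F_0(x)\le G$ does not depend on $e$. So the terms with $a^-$ give at most $-k(x)(\beta-G)$.
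\item The terms with $a^+$ and $e\le\eta$ are nonpositive.
\item For $e>\eta$ we have $|a^+|\le C\{|g(x+e)|+G\}$. So the part containing $f_0(x)$ is at most $f_0(x)\{C(\|g\|_2+G)-c\beta\}$. The part containing $dk$ is at most $C\{\|g\|_2+G+\sum_j|g(x+e_j)|\}$.
\end{itemize}
Since $k(x)\ge c/(x+\tau)$, we conclude in all cases that
\[
\max_{[0,2\eta]}a\le\max_{[\eta,2\eta]}|a|+C\Bigl\{\|g\|_2+G+\sup_{0\le x\le\eta}(x+\tau)\sum_j|g(x+e_j)|\Bigr\}.
\]
Now let $\tau\downarrow0$ and use (i), Step 3 and (\ref{jump}). The same argument applies to $-a$. This proves (ii).

\smallskip\noindent\emph{Step 5: removing $\lambda$.} We have $\lambda\int a^2dF_0+\|g\|_\cE^2=\int g\psi$, so $\|g\|_\cE\le C\|\psi\|_2$ by (\ref{poin}). By (i) and (ii), the solutions are uniformly bounded and locally equicontinuous on $(0,M_1)$. Along a sequence $\lambda\downarrow0$ they converge boundedly and locally uniformly. By dominated convergence the limit solves (\ref{eq}), and the three norms of $g$ converge. So (i) and (ii) persist.
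\end{proof}

\subsection{Local behavior of the MLE}
Write $t=t_n$ and $B_r=B(t,r)$. Fix a small $R_0>0$ with $B(t_0,20R_0)\subset(0,M_1)$, put $R_1=R_0/32$, and fix a large constant $C_0$. We call $r$ \emph{dyadic} if $r=2^{-j}R_0\ge C_0\d$ for some $j\ge0$. Define
\[
\osc(r)=\av_{B_r}|u-\av_{B_r}u|,\qquad\Omega_r=\bigl\{\osc(\rho)\le\d(\rho/\d)^{1/5}\text{ for all dyadic }\rho\ge r\bigr\},
\]
and $\gamma_r=(\d/r)^{1/10}+r^{1/2}$. The events $\Omega_r$ increase with $r$, and $\Omega_{2R_0}$ is the sure event.

\begin{lemma}\label{lem:local}
Let $r$ be dyadic, and let $a$ be a nonrandom function vanishing outside $B_r$.
\begin{itemize}
\item[(i)] If $r\le2R_1$ and $a$ is $1/r$-Lipschitz, then $\E|\cR(a)|1_{\Omega_r}\le C\d\{r\gamma_r+|\int a\,dF_0|\}$.
\item[(ii)] If $|a|\le1$, then $\E|\cR(a)|1_{\Omega_r}\le Cr\d$.
\item[(iii)] If $r\le R_1$, $\|a\|_{t,2r}\le1$ and $\int a\,dF_0=0$, then $\E|\cR(a)|1_{\Omega_r}\le Cr\d\gamma_r^{1/2}$.
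\end{itemize}
\end{lemma}

\begin{proof}
(i) We work on $\Omega_r$ and put $\mu=\av_{B_r}u$. Summing over scales gives $\av_{B_\rho}|u-\mu|\le C\d(\rho/\d)^{1/5}$ for $r\le\rho\le R_0$. As $\hat F_n$ is monotone, $u(x)+Cx$ is increasing on $B_{R_0}$. So a value $|u(x)-\mu|=y$ at a point of $B_\rho$ forces $\int_{B_{2\rho}}|u-\mu|\ge cy\min(y,\rho)$. For $r\le\rho\le R_0/2$ we obtain
\begin{equation}\label{flat}
\sup_{B_\rho}|u-\mu|\le C\rho(\d/\rho)^{2/5},\qquad\av_{B_\rho}(u-\mu)^2\le C\Delta_\rho,\qquad\Delta_\rho:=\rho\d(\d/\rho)^{1/5}.
\end{equation}

Apply Lemma \ref{lem:id} with $\phi'=a\circ F_0^{-1}$, extended by zero. Then $|\phi'|\le1$ and $\phi'$ is $C/r$-Lipschitz. Put $\phi_0=\phi\circ F_0$ and $\hat\phi=\phi(\hat F_n-\mu)$. If $C_0$ is large, (\ref{flat}) and monotonicity have three consequences:
\begin{itemize}
\item $|\hat\phi-\phi_0|\le v:=|u-\mu|1_{B_{2r}}$;
\item $q(I)=0$ unless $I$ meets $B_{2r}$;
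\item $\hat F_n(I)\ge c\min(e,1)$ if $I$ meets $B_{2r}$ and $e>r$.
\end{itemize}
We split the intervals that meet $B_{2r}$ according to their length. For each group we bound $\int|q(I)u(I)|\,d\nu$ and $|\D q|$.

\emph{Lengths $e\le r$.} These intervals lie in $B_{3r}$, and $|q|\le C\{|u(l)-\mu|+|u(s)-\mu|\}/r$. For $e\le\d$ we use $\int|u(I)|\,ds\le Cre$ and the first bound in (\ref{flat}). For $\d<e\le r$ we use the second. This gives
\[
\int|q(I)u(I)|\,d\nu\le Cr\d(\d/r)^{2/5}+C\Delta_r\log(r/\d).
\]
Also $Q_0q^2\le C\Delta_r$, and the group has $Q_0$-measure at most $Cr^2$. The function $q$ depends in a Lipschitz way on the values at $l$ and $s$ of $\xi=\{\hat F_n-\mu-F_0(t)\}/r$, which is monotone and bounded on $B_{3r}$. So $q/C$ lies in a fixed admissible class. Lemma \ref{lem:emp} gives $\E|\D q|1_{\Omega_r}\le C(\Delta_r+r^{2/3}\d^{4/3})$.

For longer intervals we use
\begin{equation}\label{qlong}
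q(I)=\frac{\hat\phi(I)-\phi_0(I)}{\hat F_n(I)}-\frac{\phi_0(I)u(I)}{\hat F_n(I)F_0(I)} .
\end{equation}

\emph{Lengths $\rho<e\le2\rho$, for dyadic $\rho\in[r,R_0/16]$.} These intervals lie in $B_{4\rho}$. By (\ref{qlong}), $|q|\le C\{v(l)+v(s)\}/\rho+Cr|u(I)|/\rho^2$. Since $\Delta_\rho=(\rho/r)^{4/5}\Delta_r$, (\ref{flat}) gives
\[
\int u(I)^2d\nu\le C\rho\Delta_\rho,\qquad\int q^2d\nu\le Cr\rho^{-2}\Delta_r,\qquad\int|q(I)u(I)|\,d\nu\le C(r/\rho)^{1/10}\Delta_r .
\]
In $\hat\theta=\hat\phi(I)/\hat F_n(I)$, the numerator is $r$ times a Lipschitz function of $\xi(l)$ and $\xi(s)$, where $\xi$ may be truncated at $\pm C$. The denominator is $\rho$ times the increment of a bounded monotone function, and it may be replaced by its maximum with $c\rho$. So $\rho q/(Cr)$ lies in a fixed admissible class. We have $p\le C\rho^2$ and $Q_0q^2\le C(r/\rho)\Delta_r$. Lemma \ref{lem:emp} with $\eps=(r/\rho)^{1/2}$ gives
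\[
\E|\D q|1_{\Omega_r}\le C(r/\rho)^{1/2}\Delta_r+C(r/\rho)^{1/6}r^{2/3}\d^{4/3}.
\]
These bounds are summable over $\rho$.

\emph{Lengths $e>R_0/8$.} Put $m=\int a\,dF_0$ and $X=\|u\|_2^2+\d$, so that $\E X\le C\d$ by Theorem \ref{th:global}. On $\Omega_r$ we have $|\mu|\le C(\|u\|_2+\d^{4/5})$, and hence $\int_{B_r}u^2\le CrX$. By (\ref{qlong}),
\[
|q|\le C\{v(l)+v(s)\}+C\bigl\{|m|+r1_{B_r}(l)+r1_{B_r}(s)\bigr\}|u(I)| .
\]
It follows that
\[
\int|q(I)u(I)|\,d\nu\le C\bigl\{(r\Delta_rX)^{1/2}+|m|X+r^2X\bigr\},\qquad Q_0q^2\le C(r\Delta_r+r^2X).
\]
As before, $q/(Cr)$ lies in a fixed admissible class. Lemma \ref{lem:emp} with $\eps=r^{1/2}$ and $p=1$ gives $\E|\D q|1_{\Omega_r}\le C(r^{1/2}\Delta_r+r^{3/2}\d+r^{5/6}\d^{4/3})$.

In expectation, the three groups add up to at most $C\d(r\gamma_r+|m|)$.

(ii) For $r>R_1$ use Theorem \ref{th:global}. Otherwise use (\ref{dom}) with a $1/r$-Lipschitz function $\chi$ satisfying $1_{B_r}\le\chi\le1_{B_{2r}}$. Then apply (i) at scale $2r$ and Lemma \ref{lem:N}.

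(iii) Let $a_1$ be a mollification of $a$ at scale $r\gamma_r/2$. It vanishes outside $B_{2r}$ and is $C\gamma_r^{-1/2}/r$-Lipschitz. Moreover $|a-a_1|\le C\gamma_r^{1/2}$, and so $|\int a_1dF_0|\le Cr\gamma_r^{1/2}$. Apply (i) to $a_1$ and (ii) to $a-a_1$, both at scale $2r$.
\end{proof}

We now apply this to solutions of (\ref{eq}). Fix a smooth $\zeta$ with $1_{[-1/2,1/2]}\le\zeta\le1_{[-1,1]}$, and put
\[
\zeta_r=\zeta\Bigl(\frac{\cdot-t}r\Bigr),\qquad\bar a_r=\frac{\int a\zeta_r\,dF_0}{\int\zeta_r\,dF_0},\qquad b_r=\zeta_r(a-\bar a_r).
\]
Then $\int b_r\,dF_0=0$. Since $\int a\zeta_r\,dF_0=-\int(g-\av_{B_r}g)\zeta_r'$, (\ref{poin}) gives $|\bar a_r|\le C\Theta_r$.

\begin{lemma}\label{lem:outer}
Let $R\le R_1$ be dyadic and let $\psi$ vanish outside $B_{R/8}$. Then the solution of Proposition \ref{prop} satisfies
\[
\E|\cR(a-b_R)|1_{\Omega_R}\le C\d\Bigl\{(\d/R)^{1/20}\|g\|_\cE+\|g\|_\cE^{3/4}\|g\|_2^{1/4}+(R+|t-t_0|)\|g\|_\infty\Bigr\}.
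\]
\end{lemma}
\begin{proof}
Write $a-b_R=(a-b_{R_1})+\sum_r(b_r-b_{r/2})$, where the sum is over dyadic $r\in[2R,R_1]$. By Proposition \ref{prop}(ii) with $\rho=R_1/3$,
\[
|a-b_{R_1}|\le C\{\|g\|_2+(R+|t-t_0|)\|g\|_\infty\}.
\]
Theorem \ref{th:global} takes care of this term.

Next, $b_r-b_{r/2}=(\zeta_r-\zeta_{r/2})a-\bar a_r\zeta_r+\bar a_{r/2}\zeta_{r/2}$. The support of $\zeta_r-\zeta_{r/2}$ is at distance at least $r/8$ from that of $\psi$. So $\|b_r-b_{r/2}\|_{t,2r}\le C\Theta_r$ by Proposition \ref{prop}(i). By Lemma \ref{lem:local}(iii), this term contributes at most
\[
C\d\,r\Theta_r\gamma_r^{1/2}\le C\d\bigl\{(\d/r)^{1/20}\|g\|_\cE+r^{1/8}\|g\|_\cE^{3/4}\|g\|_2^{1/4}\bigr\}.
\]
Summing over $r$ finishes the proof.
\end{proof}

Let $K$ be a smooth symmetric probability density on $[-1,1]$, and put $K_{h,z}(x)=h^{-1}K((x-z)/h)$. For small $h$ and $z\in B_{R_0}$, the monotonicity of $\hat F_n$ gives
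\begin{equation}\label{sand}
\int uK_{h,z-h}-Ch\le u(z)\le\int uK_{h,z+h}+Ch .
\end{equation}

\begin{lemma}\label{lem:good}
If $r=r_n$ is dyadic and $r/\d\to\infty$, then $\P(\Omega_r)\to1$.
\end{lemma}
\begin{proof}
Let $R$ be dyadic and $\Lambda=\log(R/\d)$. We claim that
\begin{equation}\label{ind}
\E\osc(R)1_{\Omega_{2R}}\le C\d\Lambda^3 .
\end{equation}
Given this, Markov's inequality yields $\P(\Omega_{2R}\setminus\Omega_R)\le C\Lambda^3(\d/R)^{1/5}$. The lemma follows by summing over dyadic $R\ge r$.

For $z\in B_{R+\d}$, let $a$ and $g$ correspond to $\psi_z=K_{\d,z}-K_{R,t}$, which vanishes outside $B_{2R}$. By (\ref{sand}) with $h=\d$,
\[
\osc(R)\le C\d+C\av_{z\in B_{R+\d}}\Bigl|\int u\psi_z\Bigr| .
\]
Apply (\ref{poin}) on $O(\Lambda)$ nested intervals, with lengths doubling from $\d$ to $R$. This gives $|\int g\psi_z|\le C\Lambda\|g\|_\cE$, so $\|g\|_\cE\le C\Lambda$ by (\ref{rep}).

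Proposition \ref{prop}(i) with $r=c(\d+|x-z|)$ now gives $|a(x)|\le C\Lambda/(\d+|x-z|)$ on $B(t_0,7R_0)$. With the first bound in part (ii), for $\rho=6R_0$, it follows that $\|g\|_\infty\le C\Lambda\log(1/\d)$. Since $R\log(1/\d)\le C\Lambda$ and $|t-t_0|\log(1/\d)\to0$, we get $(R+|t-t_0|)\|g\|_\infty\le C\Lambda^2$. By the second bound in part (ii), $|a(x)|\le C\Lambda^2/(\d+|x-z|)$ on all of $[0,M_1]$.

If $16R\le R_1$, put $b=b_{16R}$ and $B=B_{16R}$. Otherwise put $b=a$ and $B=[0,M_1]$. In both cases
\[
|b(x)|\le\chi_z(x):=\frac{C\Lambda^2\,1_B(x)}{\d+|x-z|}.
\]
By (\ref{rep}) and (\ref{dom}),
\[
\Bigl|\int u\psi_z\Bigr|\le\cR(\chi_z)+|\D(Aa)|+|\cR(a-b)|+N(\chi_z+b)+N(\chi_z-b).
\]
On $\Omega_{2R}$, each of the last four terms has expectation at most $C\d\Lambda^3$, uniformly in $z$. For the first two this follows from (\ref{rep}) and Lemma \ref{lem:outer}. For the other two, split $\chi_z\pm b$ over $O(\Lambda)$ dyadic shells around $z$, and use the subadditivity of $N$ and Lemma \ref{lem:N}.

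Finally, $\cR$ is linear, so the average of $\cR(\chi_z)$ over $z$ equals $\cR(\bar\chi)$ with $0\le\bar\chi\le C\Lambda^3R^{-1}1_B$. Lemma \ref{lem:local}(ii) in the first case, and Theorem \ref{th:global} in the second, give $\E|\cR(\bar\chi)|1_{\Omega_{2R}}\le C\d\Lambda^3$. This proves (\ref{ind}).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{app:main}
Put $h=\d(\log n)^{1/4}$ and
\[
\Gamma(x)=2\sigma^2\int K_{h,t}(y)\log_+\frac{R_0}{|x-y|}\,dy,\qquad\theta_n(I)=\frac{\Gamma(I)}{F_0(I)} .
\]
Then $\|\Gamma\|_2\le C$ and $|\Gamma'(x)|\le C/(h+|x-t|)$. Both $\Gamma(t)$ and $\int K_{h,t}\Gamma$ equal $2\sigma^2\log(1/h)+O(1)\sim\sigma^2\log n$.

\begin{lemma}\label{lem:green}
We have $\|\Gamma\|_\cE^2\sim\sigma^2\log n$. Uniformly over continuous $v$ vanishing outside $(0,M_1)$,
\[
\Bigl|\langle\Gamma,v\rangle_\cE-\int K_{h,t}v\Bigr|\le o\bigl(\sqrt{\log n}\bigr)\|v\|_\cE .
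\]
\end{lemma}
\begin{proof}
Let $\langle\cdot,\cdot\rangle_0$ be the form in which the weight $k(e)/F_0(I)$ is replaced by $1/(2\pi^2\sigma^2e^2)$, on all intervals of $\R$. By Plancherel's theorem,
\[
\langle\Gamma,v\rangle_0=\frac1{4\pi^2\sigma^2}\int|y|\,\hat\Gamma(y)\,\overline{\hat v(y)}\,dy=\frac1{2\pi}\int\frac2\pi\mathrm{Si}(R_0|y|)\,\hat K_{h,t}(y)\,\overline{\hat v(y)}\,dy .
\]
Here hats denote Fourier transforms and $\mathrm{Si}$ is the sine integral; we used that $\log_+(R_0/|x|)$ has transform $2\,\mathrm{Si}(R_0|y|)/|y|$. Since $\frac2\pi\mathrm{Si}-1$ is square integrable on $(0,\infty)$ and $|\hat K_{h,t}|\le1$,
\[
\Bigl|\langle\Gamma,v\rangle_0-\int K_{h,t}v\Bigr|\le C\|v\|_2 .
\]
In particular, $\langle\Gamma,\Gamma\rangle_0\sim\sigma^2\log n$.

Given $\eps>0$, choose $\eta$ such that the ratio of the two weights is within $\eps$ of $1$ for $I\subset B(t_0,\eta)$. These intervals contribute at most $C\eps\sqrt{\log n}\,\|v\|_\cE$ to $|\langle\Gamma,v\rangle_\cE-\langle\Gamma,v\rangle_0|$.

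On the remaining intervals, $\Gamma(I)^2$ has integral at most $C_\eta$ for either weight. This is because $\Gamma$ is bounded in $L_2$ and is uniformly Lipschitz away from $t_0$. So these intervals contribute at most $C_\eta\|v\|_\cE$ to either form. For $\langle\cdot,\cdot\rangle_0$ we use here that the two weights are comparable if $e\le R_0$ and $\Gamma(I)\ne0$, and we use (\ref{poin}) for $e>R_0$.

This proves the second claim. Taking $v=\Gamma$ gives the first.
\end{proof}

Let $\psi$ be either of $K_{h,t\pm h}$, with corresponding $a$ and $g$. By (\ref{poin}), $|\int(\psi-K_{h,t})v|\le C\|v\|_\cE$. Since $\langle g,v\rangle_\cE=\int v\psi$, Lemma \ref{lem:green} with $v=g-\Gamma$ gives
\begin{equation}\label{close}
\|g-\Gamma\|_\cE=o\bigl(\sqrt{\log n}\bigr).
\end{equation}
Hence $\|g\|_\cE=O(\sqrt{\log n})$ and $\|g\|_2=o(\sqrt{\log n})$. By Proposition \ref{prop}, $|a(x)|\le C\sqrt{\log n}/(h+|x-t|)$ near $t_0$, and therefore $\|g\|_\infty\le C(\log n)^{3/2}$.

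Let $R$ be dyadic with $16h\le R<32h$. Since $\d/R\to0$ and $|t-t_0|=o(1/\log n)$, Lemma \ref{lem:outer} gives
\[
\E|\cR(a-b_R)|1_{\Omega_R}=o\bigl(\d\sqrt{\log n}\bigr).
\]
By Proposition \ref{prop}(i), $\|b_R\|_{t,2R}\le C\sqrt{\log n}/R$. As $\gamma_R\to0$, Lemma \ref{lem:local}(iii) gives the same bound for $\cR(b_R)$. By Lemma \ref{lem:good}, $\P(\Omega_R)\to1$. Thus $\cR(a)=o_p(\d\sqrt{\log n})$.

By (\ref{close}), $\D(Aa-\theta_n)$ has variance $o(\d^2\log n)$. So (\ref{rep}) shows that $\int u\psi=\D\theta_n+o_p(\d\sqrt{\log n})$ for both choices of $\psi$. Since $h=o(\d\sqrt{\log n})$, (\ref{sand}) yields the linear representation
\begin{equation}\label{lin}
\hat F_n(t_n)-F_0(t_n)=\frac1n\sum_{i=1}^n\frac{\Gamma(S_i)-\Gamma(S_i-E_i)}{F_0(S_i)-F_0(S_i-E_i)}+o_p\Bigl(\sqrt{\frac{\log n}n}\Bigr).
\end{equation}
Here we used $Q_0\theta_n=\int\Gamma(I)\,d\nu=0$. The summands have variance $\|\Gamma\|_\cE^2\sim\sigma^2\log n$ and are bounded by $C/h=o(\sqrt{n\log n})$. The Lindeberg--Feller theorem now gives (\ref{main}).

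Let $\Gamma_i$ and $\sigma_i$ correspond to $t_{ni}$. By Lemma \ref{lem:green},
\[
\langle\Gamma_i,\Gamma_j\rangle_\cE=\int K_{h,t_{ni}}\Gamma_j+o(\log n)=2\sigma_j^2\log\frac1{|t_{ni}-t_{nj}|\vee h}+o(\log n).
\]
Divided by $\log n$, this tends to $\sigma_i\sigma_j\min(2\beta_{ij},1)$, since $\sigma_i=\sigma_j$ if $\beta_{ij}>0$. The joint convergence follows from (\ref{lin}) and the multivariate Lindeberg--Feller theorem.\qed

\subsection{Proof of Theorem \ref{th:eff}}\label{app:eff}
Theorem \ref{th:main} was proved along every sequence of densities satisfying (F) and converging locally uniformly to $f_0$. By a diagonal argument, the limit of the risk of the MLE is therefore $\E L(\sigma Z)$.

For the lower bound, take $t=t_0$ and
\[
F_{n,\tau}=F_0+\tau\d\,\Gamma/\|\Gamma\|_\cE,\qquad\tau\in\R .
\]
The density of $F_{n,\tau}$ differs from $f_0$ only on $B_{2R_0}$, and there by $O((\log n)^{-3/4})$. So for fixed $\tau$ and $\eps$, and large $n$, $F_{n,\tau}$ is among the distributions defining $\mathrm{Risk}_{n,\eps}$.

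The likelihood ratio of one observation is $1+\tau\d\theta_n/\|\Gamma\|_\cE$. The second term tends to zero uniformly and has mean $0$ and variance $\tau^2/n$. Hence the log likelihood ratio of the sample is $\tau Z_n-\tau^2/2+o_p(1)$, where $Z_n\stackrel d\to N(0,1)$. Moreover,
\[
\sqrt{n/\log n}\,\{F_{n,\tau}(t_0)-F_0(t_0)\}=\frac{\tau\Gamma(t_0)}{\|\Gamma\|_\cE\sqrt{\log n}}\longrightarrow\tau\sigma .
\]
In this situation the H\'ajek--Le Cam local asymptotic minimax theorem \cite[Theorem 3.11.5]{VW96} applies. It states that, for any estimator sequence, the supremum over finite sets of $\tau$ of the limit inferior of the maximal risk is at least $\E L(\sigma Z)$. This is the required lower bound.\qed

\end{document}
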